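# Commutative semirings and bispans: a proof by polynomial functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cnossen, Haugseng, Lenz and Linskens proved that commutative semirings in a cartesian closed presentable ∞-category are the product-preserving functors on bispans of finite sets. We give a short proof. By the ordinary Yoneda lemma, the free commutative semiring in spaces on a finite set $I$ is the groupoid of polynomial functors of $I$-tuples of finite sets. The groupoid of bispans from $I$ to a point has the same description. On both sides composition becomes composition of functors, and the theorem follows formally.

## 1. Introduction

Write $\mathbb F$ for the category of finite sets, $\mathcal S$ for the ∞-category of spaces, and $\mathrm{Fun}^\times$ for functors preserving finite products. For a cartesian closed presentable ∞-category $\mathcal C$, Gepner, Groth and Nikolaus [GGN] construct a tensor product of commutative monoids in $\mathcal C$ and define
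$$\mathrm{CRig}(\mathcal C)=\mathrm{CAlg}(\mathrm{CMon}(\mathcal C),\otimes).$$

**Theorem A** ([CHLL, Theorem A]). *For every cartesian closed presentable ∞-category $\mathcal C$ there is an equivalence*
$$\mathrm{CRig}(\mathcal C)\simeq \mathrm{Fun}^\times(\mathrm{Bispan}(\mathbb F),\mathcal C).$$
*It is natural for functors preserving colimits and finite products, and it identifies the underlying object of a semiring with the value at the one-point set $1$.*

### Previous work

For ordinary categories, the corresponding statement appears in Gambino–Kock [GK], following Tambara. Cranch [C] proposed the right-hand side as a definition of homotopy coherent semirings. I know of two earlier proofs of Theorem A.

- The original proof [CHLL] describes the tensor product of commutative monoids as a localized Day convolution. It identifies $\mathrm{Span}(\mathbb F)^\otimes$ with an ∞-category of bispans of arrows. It then shows that $\mathrm{Bispan}(\mathbb F)$ is a localization of the latter, using a new localization theorem for factorization systems. The same strategy gives the equivariant version [CHLL2].
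- Fan [F] develops a theory of ∞-operad pairs and their Day convolution, and deduces Theorem A from a comparison of two notions of distributive functor.

### What is new

The contribution of this paper is the proof. We establish the following directly, where $\mathrm{Free}(I)\in\mathrm{CRig}(\mathcal S)$ is the free commutative semiring on a finite set $I$.

**Theorem B.** *There is a fully faithful functor $P\colon\mathrm{Bispan}(\mathbb F)^{\mathrm{op}}\to\mathrm{CRig}(\mathcal S)$ with $P(I)\simeq\mathrm{Free}(I)$.*

A polynomial with natural number coefficients is determined by the function it defines on natural numbers. We use this principle one level up. A bispan, together with its automorphisms, is determined by the functor it defines on finite sets. So is a point of a free semiring. Both theories can therefore be read off from the single example $(\mathbb F,\sqcup,\times)$, and no distributivity coherences have to be compared.

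The proof needs no Day convolution, no description of $\mathrm{Span}(\mathbb F)^\otimes$, no localization theorem for spans, no operad pairs and no universal property of bispans.

Several ingredients are known. The dictionary between bispans and polynomial functors is classical [GK, St]. The construction in Lemma 4 is an instance of Barwick's unfurling [B]. Lemma 2 and the formal passage from Theorem B to Theorem A are essentially in [GGN, §§7–8 and Appendix B]. We prove each of these in the form needed. The new step is to realize the free semirings as polynomial functors (Proposition 3) and to obtain the comparison functor from this.

## 2. Standard facts and definitions

We write $\mathrm{Cat}$ for the ∞-category of small ∞-categories, $\mathcal A^\simeq$ for the core of $\mathcal A$, and $\mathrm{PSh}(K)=\mathrm{Fun}(K^{\mathrm{op}},\mathcal S)$. All semirings are commutative. Besides basic ∞-category theory, we use the following facts.

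**(F1) The tensor product** [GGN, §§3–5]. For presentable $\mathcal C$, the free functor $N\colon\mathcal C\to\mathrm{CMon}(\mathcal C)$ is the initial left adjoint from $\mathcal C$ to a semiadditive presentable ∞-category. If $\mathcal C$ is presentably symmetric monoidal, the same holds among symmetric monoidal left adjoints to presentably symmetric monoidal targets. This characterizes $\otimes$.

**(F2) Free monoids** [HA, 3.1.3.14]. For a space $X$ we have $N(X)=\coprod_n (X^n)_{h\Sigma_n}$. If $X$ is a groupoid, this is the groupoid of finite families of objects of $X$. The homomorphism $N(X)\to M$ extending a map $X\to M$ sends a family to the sum of its images.

**(F3) Algebras** [HA, §§3.2.2–3.2.3, 7.3.2.7, 7.3.2.13]. The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, and the adjunction lifts to commutative algebras. If $\mathcal E$ is presentably symmetric monoidal, then $\mathrm{CAlg}(\mathcal E)$ is presentable, and its forgetful functor is conservative and preserves limits and sifted colimits. Hence $\mathrm{CRig}(\mathcal C)\to\mathcal C$ has these properties too.

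**(F4) Categories with coproducts** [HA, §4.8.1, 4.8.4.2]. Let $\mathrm{Cat}^\sqcup$ consist of the small ∞-categories with finite coproducts and the functors preserving them. It is presentably symmetric monoidal, and the forgetful functor to $\mathrm{Cat}$ has a symmetric monoidal left adjoint. Its commutative algebras are the symmetric monoidal ∞-categories with finite coproducts over which the tensor product distributes.

**(F5) Projective generators** [HTT, 5.5.8.15, 5.5.8.22]. Let $\mathcal E$ be presentable, and let $\mathcal T^{\mathrm{op}}\subset\mathcal E$ be a small full subcategory closed under finite coproducts. Suppose that the functors $\mathrm{Map}_{\mathcal E}(t,-)$, for $t\in\mathcal T$, preserve sifted colimits and are jointly conservative. Then the unique sifted-colimit-preserving functor $\mathrm{Fun}^\times(\mathcal T,\mathcal S)\to\mathcal E$ extending the inclusion is an equivalence.

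**(F6) Spans** [B; HHLN, §2]. Let $\mathcal A$ have two wide subcategories, of *backward* and *forward* maps. Suppose that a backward and a forward map with common target always have a pullback, in which the base change of each map lies in the same class. Then there is an ∞-category $\mathrm{Span}(\mathcal A)$ with the same core as $\mathcal A$. Its mapping spaces are the spaces of diagrams $X\leftarrow Z\to Y$ with backward left leg and forward right leg, and composition is by pullback. The construction is functorial for functors preserving the two classes and these pullbacks.

**Bispans.** We use the definition of [CHLL]. Let $\mathcal D=\mathrm{Span}(\mathbb F)^{\mathrm{op}}$. A morphism $u\colon B\to I$ in $\mathcal D$ is a diagram of finite sets $I\leftarrow E\to B$. Taking fibres over $B$, we regard it as a family $(E_b)_{b\in B}$ of objects of $\mathbb F_{/I}$. The morphisms for which $E\to B$ is bijective form a subcategory $\mathbb F\subset\mathcal D$, and we call them *functions*.

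Functions admit arbitrary base change in $\mathcal D$ and are stable under it [St; EH, 2.5.2]. One defines
$$\mathcal B=\mathrm{Bispan}(\mathbb F)=\mathrm{Span}(\mathcal D),$$
with all morphisms backward and the functions forward. Thus $\mathrm{Map}_{\mathcal B}(I,J)$ is the groupoid of diagrams of finite sets $I\leftarrow E\to B\to J$.

## 3. Polynomial functors form the free semiring

Call an object $x$ of an ordinary category with finite coproducts *connected* if $\mathrm{Hom}(x,-)$ preserves finite coproducts.

**Lemma 1.** *Let $\mathcal A$ be an ordinary category with finite coproducts, and let $X\subset\mathcal A^\simeq$ be a full subgroupoid of connected objects. The homomorphism $N(X)\to(\mathcal A^\simeq,\sqcup)$ is fully faithful. Its essential image consists of the finite coproducts of objects of $X$.*

*Proof.* For finite families $(x_a)$ and $(y_b)$ in $X$,
$$\mathrm{Hom}\Big(\coprod_a x_a,\coprod_b y_b\Big)=\prod_a\coprod_b\mathrm{Hom}(x_a,y_b).$$
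So a morphism consists of a map $\sigma$ of index sets and morphisms $x_a\to y_{\sigma(a)}$, and these data compose in the evident way. It is invertible exactly when $\sigma$ is bijective and each $x_a\to y_{\sigma(a)}$ is invertible. By (F2), these are the morphisms of $N(X)$. The description of the image is also immediate from (F2). ∎

Fix a finite set $I$, and identify $\mathbb F_{/I}$ with $\mathbb F^I$ by taking fibres. An object $s\colon E\to I$ defines the *monomial*
$$h^E=\mathrm{Hom}_I(E,-)\colon\mathbb F_{/I}\to\mathbb F,\qquad h^E(X)=\prod_{e\in E}X_{s(e)}.$$
The one-point sets over $I$ give the *variables* $x_i(X)=X_i$. Let
$$\mathrm{Poly}(I)\subset\mathrm{Fun}(\mathbb F_{/I},\mathbb F)^\simeq$$
be the full subgroupoid of finite coproducts of monomials.

We regard $E\mapsto h^E$ as covariant on $\mathbb F_{/I}^\simeq$ by inverting isomorphisms. By the Yoneda lemma this functor is fully faithful. Moreover, each $h^E$ is connected, since $\mathrm{Hom}(h^E,-)$ is evaluation at $E$. Lemma 1 therefore gives an equivalence
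$$N(\mathbb F_{/I}^\simeq)\xrightarrow{\ \simeq\ }\mathrm{Poly}(I),\qquad (E_b)_{b\in B}\longmapsto\coprod_{b\in B}h^{E_b}.\tag{1}$$

**Lemma 2.** *The functor $K\mapsto\mathrm{Fun}(K,\mathbb F)^\simeq$ lifts to a functor $R\colon\mathrm{Cat}^{\mathrm{op}}\to\mathrm{CRig}(\mathcal S)$. The additive and multiplicative commutative monoids of $R(K)$ are given by pointwise coproduct and pointwise product.*

*Proof.* The ∞-category $\mathrm{Cat}^\sqcup$ is semiadditive. Its terminal object is also initial, and coproduct-preserving functors $f,g$ out of $\mathcal A,\mathcal A'$ extend uniquely to $\mathcal A\times\mathcal A'$, by $(a,a')\mapsto f(a)\sqcup g(a')$.

By (F1) and (F4), the symmetric monoidal left adjoint $\mathcal S\to\mathrm{Cat}\to\mathrm{Cat}^\sqcup$ thus factors through $\mathrm{CMon}(\mathcal S)$. Passing to right adjoints factors the core functor, as a lax symmetric monoidal functor, as
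$$\mathrm{Cat}^\sqcup\xrightarrow{\ G\ }\mathrm{CMon}(\mathcal S)\longrightarrow\mathcal S.$$
A product-preserving functor from a semiadditive ∞-category to $\mathcal S$ has a unique product-preserving lift to $\mathrm{CMon}(\mathcal S)$ [GGN, 2.5]. Hence $G(\mathcal A)=(\mathcal A^\simeq,\sqcup)$.

It follows that $G$ sends a commutative algebra $(\mathcal A,\otimes)$ to a semiring with additive monoid $(\mathcal A^\simeq,\sqcup)$ and multiplicative monoid $(\mathcal A^\simeq,\otimes)$. Products distribute over finite coproducts in $\mathrm{Fun}(K,\mathbb F)$, and restriction functors preserve both. So we may set $R(K)=G(\mathrm{Fun}(K,\mathbb F),\times)$. ∎

**Proposition 3.** *The semiring map $\iota_I\colon\mathrm{Free}(I)\to R(\mathbb F_{/I})$ sending $i$ to $x_i$ is, on underlying spaces, an equivalence onto $\mathrm{Poly}(I)$.*

*Proof.* Factor the forgetful functor through the multiplicative monoid:
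$$\mathrm{CAlg}(\mathrm{CMon}(\mathcal S))\to\mathrm{CAlg}(\mathcal S)\to\mathcal S.$$
By (F1) and (F3), both left adjoints are given by $N$. Hence $\mathrm{Free}(I)=N(N(I))$, and the map underlying $\iota_I$ is obtained in two steps. First extend $i\mapsto x_i$ multiplicatively to $\mu\colon N(I)\to R(\mathbb F_{/I})$. Then extend $\mu$ additively.

Lemma 1, applied to the one-point sets over $I$, gives $N(I)\simeq(\mathbb F_{/I}^\simeq,\sqcup)$. The Yoneda embedding turns coproducts into products and sends $\{i\}$ to $x_i$. By freeness of $N(I)$, the map $\mu$ is therefore $E\mapsto h^E$. Its additive extension is the equivalence (1). ∎

## 4. Bispans are polynomial functors

**Lemma 4.** *There is a functor $V\colon\mathcal B\to\mathrm{Cat}$ with $V(I)=\mathbb F_{/I}$ such that, for a bispan $f=(I\leftarrow E\to B\to J)$,*
$$V(f)(X)_j\cong\coprod_{b\in B_j}\mathrm{Hom}_I(E_b,X),\tag{2}$$
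*naturally in $X\in\mathbb F_{/I}$ and in $f\in\mathrm{Map}_{\mathcal B}(I,J)$.*

*Proof.* Write $f$ as a span $I\xleftarrow{u}B\xrightarrow{t}J$ in $\mathcal D$. The functor $V(f)$ will be $t_!u^*$: pull back along $u$ in $\mathcal D$, then compose with $t$. To make this coherent, we write down its fibration.

Let $\mathcal A\subset\mathrm{Fun}([1],\mathcal D)$ be the full subcategory of functions $X\to I$. Declare the cartesian squares to be backward and the squares of functions to be forward. The pointwise pullback of a forward map $(Y\to J)\to(X\to I)$ along a backward map lying over $I'\to I$ is
$$Y\times_I I'\to J\times_I I'.$$
This is a base change of $Y\to J$, so it lies in $\mathcal A$ and its projection to $(Y\to J)$ is backward. Its other projection is forward because functions are stable under base change. Thus (F6) applies, and source and target induce functors $\sigma,\tau\colon\mathrm{Span}(\mathcal A)\to\mathcal B$.

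A morphism of $\mathrm{Span}(\mathcal A)$ which $\tau$ sends to $f$ is a diagram
$$\begin{array}{ccccc}
X&\longleftarrow&u^*X&\xrightarrow{\ \varphi\ }&Y\\
\downarrow&&\downarrow&&\downarrow\\
I&\xleftarrow{\ u\ }&B&\xrightarrow{\ t\ }&J
\end{array}$$
whose left square is cartesian and whose right square lies in $\mathbb F$. Given $X$ and $u$, the left square is unique up to contractible choice. Hence
$$\mathrm{fib}_f\big(\mathrm{Map}_{\mathrm{Span}(\mathcal A)}(X,Y)\to\mathrm{Map}_{\mathcal B}(I,J)\big)\simeq\mathrm{Hom}_J(t_!u^*X,Y),\tag{3}$$
naturally in $f$, $X$ and $Y$.

Taking $f$ to be an identity shows that the fibre of $\tau$ over $I$ is $\mathbb F_{/I}$. For general $f$, formula (3) shows that $\tau$ is a locally cocartesian fibration, whose locally cocartesian morphisms are those with $\varphi$ invertible. These are exactly the morphisms that $\sigma$ sends to spans with invertible forward leg, so they are closed under composition. Therefore $\tau$ is a cocartesian fibration [HTT, 2.4.2.8]. Let $V$ be its straightening. The left side of (3) is corepresented by $V(f)(X)$, so $V(f)\simeq t_!u^*$ naturally in $f$.

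It remains to compute $u^*X$. We have $\mathrm{Map}_{\mathcal D}(1,X)=\mathbb F_{/X}^\simeq$. For a function $X\to I$, the fibre of $\mathbb F_{/X}^\simeq\to\mathbb F_{/I}^\simeq$ over an object $W$ is the set $\mathrm{Hom}_I(W,X)$. Apply $\mathrm{Map}_{\mathcal D}(1,-)$ to the cartesian square above, and compare the vertical fibres over $b\colon 1\to B$ and over its image $ub=E_b$. This gives
$$(u^*X)_b\cong\mathrm{Hom}_I(E_b,X),$$
naturally in $X$ and in isomorphisms of $(B,u,b)$. Summing over $b\in B_j$ gives (2). ∎

Taking fibres over $J$ and then over $B$ identifies the groupoid of bispans $I\leftarrow E\to B\to J$ with $N(\mathbb F_{/I}^\simeq)^J$. Under this identification, (2) is the map (1) in each coordinate. We conclude that
$$\mathrm{Map}_{\mathcal B}(I,J)\xrightarrow{\ \simeq\ }\mathrm{Poly}(I)^J,\qquad f\longmapsto(x_j\circ V(f))_{j\in J}\tag{4}$$
is an equivalence.

**Proof of Theorem B.** Consider the functor $R\circ V^{\mathrm{op}}\colon\mathcal B^{\mathrm{op}}\to\mathrm{CRig}(\mathcal S)$. It sends $f\colon I\to J$ to precomposition with $V(f)$. This carries $\mathrm{Poly}(J)$ into $\mathrm{Poly}(I)$: by (4), each object of $\mathrm{Poly}(J)$ is isomorphic to $V(g)$ for some $g\colon J\to1$, and $V(g)V(f)\cong V(gf)$.

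The forgetful functor $\mathrm{CRig}(\mathcal S)\to\mathcal S$ is conservative and preserves pullbacks. So Proposition 3 shows that $\iota_I$ is a monomorphism, and that a semiring map factors through it exactly when its underlying map lands in $\mathrm{Poly}(I)$. Factorizations through a monomorphism are unique up to contractible choice. The $\iota_I$ therefore define a subfunctor $P\subset R\circ V^{\mathrm{op}}$ with $P(I)=\mathrm{Free}(I)$.

Now consider
$$\mathrm{Map}_{\mathcal B}(I,J)\xrightarrow{\ P\ }\mathrm{Map}_{\mathrm{CRig}(\mathcal S)}(P(J),P(I))\longrightarrow\mathrm{Poly}(I)^J,$$
where the second map evaluates at the variables $x_j$. That map is an equivalence because $P(J)$ is free on the $x_j$. The composite is the equivalence (4). Hence $P$ is fully faithful. ∎

In particular, $\mathcal B$ has finite products, because the free semirings on finite sets are closed under finite coproducts.

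## 5. Proof of Theorem A

What remains is formal, and uses nothing about bispans beyond Theorem B. We give the argument in full, including naturality.

Let $\mathrm{Cart}$ be the ∞-category of cartesian closed presentable ∞-categories and functors preserving colimits and finite products. By (F1), $\mathrm{CMon}$ with its tensor product is functorial on $\mathrm{Cart}$, and hence so is $\mathrm{CRig}$. We make three observations.

**(a)** For a morphism $L$ of $\mathrm{Cart}$, the functor $\mathrm{CMon}(L)$ is given by applying $L$ to monoid objects. Indeed, applying $L$ is left adjoint to applying its right adjoint. It therefore commutes with the free functors, and (F1) identifies it with $\mathrm{CMon}(L)$. In particular, $\mathrm{CRig}(L)$ acts as $L$ on underlying objects.

**(b)** For small $K$, the equivalence $\mathrm{CMon}(\mathrm{Fun}(K,\mathcal C))\simeq\mathrm{Fun}(K,\mathrm{CMon}(\mathcal C))$ identifies the free functor with the pointwise free functor. The latter is symmetric monoidal for the pointwise tensor products. By (F1) the equivalence is thus naturally symmetric monoidal, and
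$$\mathrm{CRig}(\mathrm{Fun}(K,\mathcal C))\simeq\mathrm{Fun}(K,\mathrm{CRig}(\mathcal C))$$
naturally in $K$ and $\mathcal C$.

**(c)** If $K$ is small with finite products and $M\colon K\to\mathcal C$ preserves them, then its colimit-preserving extension $M_!\colon\mathrm{PSh}(K)\to\mathcal C$ lies in $\mathrm{Cart}$. Indeed, the map $M_!(X\times Y)\to M_!X\times M_!Y$ is invertible for representables, and both sides preserve colimits in each variable. The terminal presheaf is representable, so it is preserved as well. Thus $\mathrm{Map}_{\mathrm{Cart}}(\mathrm{PSh}(K),\mathcal C)\simeq\mathrm{Fun}^\times(K,\mathcal C)^\simeq$.

**The comparison functor.** By (b), the functor $P$ of Theorem B is a semiring in $\mathrm{PSh}(\mathcal B)$. Its underlying presheaf is
$$\mathrm{Map}(P(1),P(-))\simeq\mathrm{Map}_{\mathcal B}(-,1).$$
By (c), the rule $M\mapsto\mathrm{CRig}(M_!)(P)$ defines a map
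$$\mathrm{Fun}^\times(\mathcal B,\mathcal C)^\simeq\to\mathrm{CRig}(\mathcal C)^\simeq,$$
natural in $\mathcal C\in\mathrm{Cart}$. Replacing $\mathcal C$ by $\mathrm{Fun}(K,\mathcal C)$ and using (b), we get a map between the spaces of $K$-indexed diagrams on the two sides, natural in $K$. By the Yoneda lemma (the cases $K=[n]$ suffice), these maps define a functor
$$\Phi_{\mathcal C}\colon\mathrm{Fun}^\times(\mathcal B,\mathcal C)\to\mathrm{CRig}(\mathcal C),$$
natural in $\mathcal C$. By (a), the underlying object of $\Phi_{\mathcal C}(M)$ is $M(1)$, naturally in $M$. We show in three steps that $\Phi_{\mathcal C}$ is an equivalence.

**Spaces.** Evaluation at $1$ preserves sifted colimits, so $\Phi_{\mathcal S}$ does too, by (F3). The diagram of corepresentables $\mathcal B^{\mathrm{op}}\to\mathrm{Fun}^\times(\mathcal B,\mathcal S)$ transposes to the Yoneda embedding $y\colon\mathcal B\to\mathrm{PSh}(\mathcal B)$, and $y_!=\mathrm{id}$. Hence $\Phi_{\mathcal S}$ restricts to $P$ on corepresentables.

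By Theorem B, $P$ identifies $\mathcal B^{\mathrm{op}}$ with the full subcategory of the $\mathrm{Free}(I)$. These objects corepresent the finite powers of the forgetful functor, which preserve sifted colimits and are jointly conservative. By (F5), $\Phi_{\mathcal S}$ is an equivalence.

**Presheaves.** By construction, $\Phi_{\mathrm{PSh}(K)}$ is identified with $\mathrm{Fun}(K^{\mathrm{op}},\Phi_{\mathcal S})$. So it is an equivalence.

**The general case.** Choose a small dense full subcategory $K\subset\mathcal C$ closed under finite products. For example, take the closure under finite products of the $\kappa$-compact objects, for large regular $\kappa$. The extension $L\colon\mathrm{PSh}(K)\to\mathcal C$ of the inclusion has a fully faithful right adjoint, and it lies in $\mathrm{Cart}$ by (c). Naturality gives a commutative square
$$\begin{array}{ccc}
\mathrm{Fun}^\times(\mathcal B,\mathrm{PSh}(K))&\xrightarrow{\ \simeq\ }&\mathrm{CRig}(\mathrm{PSh}(K))\\
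\downarrow&&\downarrow\\
\mathrm{Fun}^\times(\mathcal B,\mathcal C)&\xrightarrow{\ \Phi_{\mathcal C}\ }&\mathrm{CRig}(\mathcal C).
\end{array}$$
The right adjoint of $L$ induces fully faithful right adjoints of both vertical functors. On the left this is by postcomposition, and on the right it follows from (a) and (F3). Each vertical functor is therefore the localization at the morphisms it inverts [HTT, 5.2.7.12].

On the left, these are the morphisms whose value at $1$ is inverted by $L$, since every object of $\mathcal B$ is a finite power of $1$. On the right, they are the morphisms whose underlying map is inverted by $L$. The top equivalence matches these two classes. Hence $\Phi_{\mathcal C}$ is an equivalence, which proves Theorem A. ∎

**Remark.** The equivalence gives the expected operations. By the Yoneda lemma, addition and multiplication on $P$ are represented by $x_1\sqcup x_2$ and $x_1\times x_2$ in $\mathrm{Poly}(2)$. So addition on $\Phi_{\mathcal C}(M)$ is $M(2=2=2\to1)$, and multiplication is $M(2=2\to1=1)$. Restricting to additively grouplike objects in $\mathcal S$, and using the symmetric monoidal equivalence between grouplike commutative monoids and connective spectra [GGN], recovers the corollary of [CHLL]:
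$$\mathrm{CAlg}(\mathrm{Sp}^{\ge0})\simeq\mathrm{Fun}^\times(\mathrm{Bispan}(\mathbb F),\mathcal S)_{\mathrm{grp}}.$$
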